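\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\coker}{\mathrm{coker}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Abelian Varieties over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field $F$, and let $K$ be an extension of $F$ with finitely generated absolute Galois group. Assume the finiteness of Tate--Shafarevich groups. If $A$ has odd rank over at least one number field, then it has infinite rank over $K$. This applies to every abelian variety of odd dimension over $\bbq$, and to every abelian variety with a place of odd toric rank. The corresponding statements for Selmer groups are unconditional.
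\end{abstract}
\maketitle

\section{Introduction}

For a field $K$ of characteristic zero, write $\bar K$ for an algebraic closure and $G_K$ for $\Gal(\bar K/K)$.

\begin{definition}
A profinite group is \emph{small} if it has only finitely many open subgroups of each index. A field $K$ is \emph{small} if $G_K$ is small.
\end{definition}

Every topologically finitely generated profinite group is small. Thus the fixed field of finitely many automorphisms $\sigma_1,\ldots,\sigma_n$ of $\bar\bbq$ is small. Larsen \cite{La} conjectured that every non-zero abelian variety over such a field has infinite rank. Im and Larsen \cite{IL1} proved this for $n=1$. We consider arbitrary $n$, and abelian varieties of arbitrary dimension.

Throughout, $F$ is a number field and $A$ is an abelian variety over $F$. Our results on rational points use the following hypothesis:
\begin{itemize}
\item[$(\mathrm{S}_p)$] The group $\Sha(A/L)[p^\infty]$ is finite for every finite extension $L/F$.
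\end{itemize}
This is part of the Shafarevich--Tate conjecture. A finiteness theorem for Tate--Shafarevich groups has recently been announced by OpenAI; see \cite{Par}, where it is applied. We have not examined that proof or its exact scope, so we state the hypothesis wherever it is needed.

Our first result says that one instance of odd rank is enough to give infinite rank over all small fields.

\begin{thm}
\label{Rank}
Suppose that for some finite extension $M/F$, some abelian subvariety of $A_M$ has odd rank over $M$. If $(\mathrm{S}_p)$ holds for infinitely many $p$, then for every small field $K\supset F$,
$$\dim A(K)\otimes\bbq=\infty.$$
\end{thm}

No relation between $M$ and $K$ is assumed. In most cases one need not compute any rank. Consider the following two conditions:
\begin{itemize}
\item[(R)] For some finite extension $M/F$ with a real place, $A_M$ has an abelian subvariety of odd dimension.
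\item[(T)] For some finite extension $M/F$, some abelian subvariety of $A_M$ has semistable reduction of odd toric rank at some finite place.
\end{itemize}

\begin{thm}
\label{Local}
If $A$ satisfies {\rm(R)} or {\rm(T)}, and $(\mathrm{S}_2)$ holds, then $A$ has infinite rank over every small field $K\supset F$.
\end{thm}

Condition (R) holds for every abelian variety of odd dimension over $\bbq$. Condition (T) is the usual state of affairs in every dimension:

\begin{prop}
\label{Pencil}
Let $\cC\to\bbp^1_F$ be a flat projective family of curves with smooth geometrically connected generic fiber. Suppose that at least three geometric fibers are integral curves whose only singularity is one node. Then the Jacobian of $\cC_t$ satisfies {\rm(T)} for all but finitely many $t\in\bbp^1(F)$.
\end{prop}

This applies, for instance, to a general pencil of plane curves of any degree $\ge 3$.

Under (T) we can determine the whole Galois representation, and not just its invariants.

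\begin{thm}
\label{Spectrum}
Suppose that $A$ satisfies {\rm(T)} and $(\mathrm{S}_2)$. Let $H$ be a small closed subgroup of $G_F$. Then every irreducible complex representation of $H$ with open kernel occurs in $A(\bar F)\otimes\bbc$ with countably infinite multiplicity.
\end{thm}

For arbitrary $A\neq 0$, this conclusion is known when $H$ is topologically cyclic \cite{IL1}, and when $H$ is generated by an $n$-tuple outside a set of measure zero \cite[\S2]{IL3}.

All three theorems come from unconditional statements about Selmer groups. Write $r_p(A/L)$ for the $\bbz_p$-corank of $\Sel_{p^\infty}(A/L)$.

\begin{thm}
\label{Selmer}
Let $K$ be a small algebraic extension of $F$. In each of the following cases, $r_p(A/L)$ is unbounded as $L$ ranges over the finite extensions of $F$ in $K$.
\begin{enumerate}
\item $p=2$, and $A$ satisfies {\rm(R)} or {\rm(T)}.
\item $p$ is odd, and for some finite $M/F$ there is an abelian subvariety $B\subset A_M$, with a polarization of degree prime to $p$, such that $r_p(B/M)$ is odd.
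\end{enumerate}
\end{thm}

We do not prove Larsen's conjecture in full. Even granting the finiteness of $\Sha$, we say nothing about an abelian variety all of whose factors have even rank over all number fields. Nor do we treat abelian varieties which cannot be defined over $\bar\bbq$.

Here is what was known for $n\ge 2$. Frey and Jarden \cite{FJ} proved infinite rank for almost all $n$-tuples, and Fehm and Petersen \cite{FP} proved it over ample fields of characteristic zero. For all $n$-tuples, Im and Larsen treated abelian varieties receiving a non-constant map from a split hyperelliptic curve \cite{IL2}, and recently all elliptic curves in characteristic zero \cite{IL4}. Hyperelliptic curves are not available in general: by a theorem of Pirola \cite{Pi}, a very general abelian variety of dimension $\ge 3$ contains none.

The closest antecedent of this paper is a note of T.~and V.~Dokchitser \cite{DD}. They used parity to give a conditional proof of the conjecture for elliptic curves over fields with a real place, and for elliptic curves with non-integral $j$-invariant. These are the one-dimensional cases of (R) and (T). We adopt their strategy, which is to find a field $M$ over which the rank is odd and then to propagate this parity to a large group of characters of $G_M$. A small group has only finitely many characters of a given order, so many of our characters must be trivial on $G_K\cap G_M$. This last step goes back to \cite{La}.

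Three things are needed to carry this out in general. The first is a descent from $KM$ to $K$ which works for every finite extension $M/F$. We obtain it by prescribing the ramification of our characters so that their conjugates are distinct, and then no cancellation is possible in the trace. The second is a way around the fact that $\Sha$ need not have square order in higher dimension. The descent lets us enlarge $M$ freely, and we show that the obstruction disappears, up to isogeny, already over a real closed field. The third is a parity formula. For $p=2$ we use Kramer's formula \cite{Kr}, whose higher-dimensional versions have been studied by Morgan \cite{Mo}; we include a proof of the case we need. For odd $p$ we use the local constants of Mazur and Rubin \cite{MR}.

\section{Constructing Abelian Extensions}

Throughout this section, $M$ is a finite extension of $F$ with Galois closure $N$, and $\ell$ is a prime. The group $G_F$ acts by conjugation on the characters of $G_N$.

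\begin{definition}
A character $\psi\colon G_M\to\mu_\ell$ is \emph{asymmetric} if the stabilizer of $\psi|_{G_N}$ in $G_F$ is exactly $G_M$.
\end{definition}

We say that $\psi$ \emph{splits} at a place if it is trivial on the decomposition groups there. Let $S$ be a finite set of places of $M$, including the archimedean ones, such that the ring $\cO_S$ of $S$-integers is principal. Then the id\`ele class group of $M$ is
\begin{equation}
\label{ideles}
\Bigl(\prod_{v\in S}M_v^\times\times\prod_{v\notin S}\cO_v^\times\Bigr)\Bigm/\cO_S^\times .
\end{equation}

\begin{lem}
\label{characters}
Let $S$ be a finite set of places of $M$, and let $E/M$ be a finite extension. There is an infinite group $\Psi$ of characters $G_M\to\mu_\ell$ such that every non-trivial $\psi\in\Psi$ is asymmetric, splits at all places of $S$, and ramifies only at places which split completely in $E$.

If $\ell$ is odd and $c$ is an automorphism of $M/F$ of order $2$, we can require in addition that $\psi^c=\psi^{-1}$ for all $\psi\in\Psi$.
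\end{lem}

\begin{proof}
Enlarge $S$ so that it contains the places above $\ell$ and $\infty$, so that $\cO_S$ is principal, and so that it is stable under $c$ if $c$ is given. Enlarge $E$ so that it is Galois over $F$ and contains all $\ell$th roots of all elements of $\cO_S^\times$. Choose distinct primes $q_1,q_2,\ldots$ of $F$ which split completely in $E$ and lie below no place of $S$. For each $i$, choose a place $v_i$ of $M$ above $q_i$.

The residue field at $v_i$ has a multiplicative character of order $\ell$, and this character is trivial on $\cO_S^\times$. By (\ref{ideles}) and class field theory, it defines a character $\psi_i$ of $G_M$ of order $\ell$ which splits at $S$ and ramifies exactly at $v_i$. Let $\Psi$ be the group generated by the $\psi_i$.

Let $\psi\in\Psi$ be non-trivial, and choose $i$ such that $\psi$ ramifies at $v_i$. Among the places of $N$ above $q_i$, the character $\psi|_{G_N}$ ramifies exactly at those above $v_i$. The group $\Gal(N/F)$ acts simply transitively on the places above $q_i$, and those above $v_i$ form one orbit of $\Gal(N/M)$. The stabilizer of this orbit is $\Gal(N/M)$, so $\psi$ is asymmetric.

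For the last assertion, take instead the group generated by the characters $\psi_i/\psi_i^c$. The $i$th of these ramifies exactly at the two places $v_i$ and $cv_i$. If $\psi$ is a non-trivial element of this group, the same argument shows that the stabilizer of $\psi|_{G_N}$ is contained in $G_{M^c}$. An element of $G_{M^c}\setminus G_M$ sends $\psi|_{G_N}$ to its inverse. This restriction is ramified and hence has odd order $\ell$, so it is not its own inverse.
\end{proof}

The next proposition is the descent step. A representation of $G_F$ is \emph{discrete} if every vector has open stabilizer.

\begin{prop}
\label{descent}
Let $V$ be a discrete representation of $G_F$ over an algebraically closed field of characteristic zero. Let $\Psi$ be an infinite group of characters $G_M\to\mu_\ell$. Suppose that every non-trivial $\psi\in\Psi$ is asymmetric and occurs in $V|_{G_M}$.

Then for every small closed subgroup $H\subset G_F$, the representation $V|_H$ contains a direct sum of infinitely many copies of the permutation representation of $H$ on $H/(H\cap G_M)$. In particular, $\dim V^H=\infty$.
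\end{prop}

\begin{proof}
The group $U=H\cap G_M$ is open in $H$, hence small, so $\Hom(U,\mu_\ell)$ is finite. Infinitely many elements of $\Psi$ are therefore trivial on $U$. Restriction of characters to $G_N$ is finite-to-one, and each character of $G_N$ has only finitely many $G_F$-conjugates. So we can find non-trivial $\chi_1,\chi_2,\ldots\in\Psi$, all trivial on $U$, whose restrictions to $G_N$ are pairwise non-conjugate.

Let $x_i\in V$ be an eigenvector of $G_M$ with character $\chi_i$. It is fixed by $U$, so $hx_i$ is defined for $h\in H/U$. This is an eigenvector of $G_N$, and its character is the conjugate of $\chi_i|_{G_N}$ by $h$. These characters are different for different pairs $(i,h)$, by the choice of the $\chi_i$ and by asymmetry. Hence the vectors $hx_i$ are linearly independent. For fixed $i$ they span a copy of the permutation representation.
\end{proof}

\section{The Parity Theorem}

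In this section we show that (R) and (T) produce an odd Selmer corank.

\begin{definition}
An abelian variety over a field $M$ is \emph{symmetrically polarized} if it has a principal polarization which comes from a symmetric line bundle defined over $M$.
\end{definition}

\begin{lem}
\label{real-closed}
Let $R\subset\bar F$ be a subfield with $[\bar F:R]\le 2$. Every abelian variety over $R$ is isogenous over $R$ to a symmetrically polarized one.
\end{lem}

\begin{proof}
Let $c$ generate $G_R$. Choose $B$ in the isogeny class, and a polarization $\lambda$ of $B$ over $R$, with $\deg\lambda$ minimal. Suppose that a prime $\ell$ divides $\deg\lambda$. Since $c^2=1$, it has an eigenvector in the $\bbf_\ell$-vector space $(\ker\lambda)[\ell]$. This vector generates a subgroup $Z$ defined over $R$. Being cyclic, $Z$ is isotropic for the commutator pairing on $\ker\lambda$. By \cite[\S23]{Mu2}, $\lambda$ is the pull-back of a polarization of $B/Z$, which is unique and therefore defined over $R$. This contradicts minimality, so $\lambda$ is principal.

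The symmetric line bundles on $B_{\bar F}$ inducing $\lambda$ correspond bijectively and Galois-equivariantly to the quadratic forms $B[2]\to\bbf_2$ whose polar form is the Weil pairing \cite[\S2]{Mu1}. Let $q$ be such a form. Then $q+q\circ c$ is linear and vanishes on $\ker(1+c)$, so it equals $f\circ(1+c)$ for some linear form $f$. Thus $q+f$ is invariant under $c$. The corresponding line bundle is defined over $R$, because on a smooth projective variety with a rational point every Galois-invariant divisor class is represented by a rational divisor.
\end{proof}

Let $B$ be an abelian variety of dimension $g$ over a number field $M$, and let $M'/M$ be a quadratic extension. For each place $v$ of $M$, put
$$h_v=\dim_{\bbf_2}B(M_v)\bigm/\Nm\, B(M'\otimes_M M_v).$$

\begin{lem}
\label{local-terms}
\mbox{}
\begin{enumerate}
\item If $v$ splits in $M'$, then $h_v=0$.
\item Suppose that $v$ is finite and inert, and that Frobenius acts trivially on the component group $\Phi$ of the N\'eron model. Then $h_v=\dim\Phi/2\Phi$. In particular, $h_v=0$ at inert places of good reduction.
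\item If $v\nmid 2$ is finite and ramified, and $B$ has good reduction at $v$, then $h_v=\dim B(M_v)[2]$.
\item If $v$ is real and does not split, then $h_v=\dim B(M_v)[2]-g$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. In an unramified extension, the integral points of the identity component of the N\'eron model form a cohomologically trivial module, with quotient $\Phi$ in our situation; see \cite[\S4]{Ma}. This gives (2).

In (3), the kernel of reduction is uniquely $2$-divisible, and the norm induces multiplication by $2$ on $B(k)$, where $k$ is the common residue field. Hence
$$h_v=\dim B(k)/2B(k)=\dim B(k)[2]=\dim B(M_v)[2].$$

In (4), the group of norms is connected and contains $2B(\bbr)$, so it is the identity component of $B(\bbr)$. Therefore $B(\bbr)\cong(\bbr/\bbz)^g\times(\bbz/2\bbz)^{h_v}$.
\end{proof}

The following formula is not new; see \cite{Kr} and \cite{Mo}. Our hypothesis on the polarization removes the correction terms which appear in general.

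\begin{prop}
\label{Kramer}
If $B$ is symmetrically polarized over $M$, then
$$r_2(B/M')\equiv\sum_v h_v\pmod 2.$$
\end{prop}

\begin{proof}
Let $X$ be the restriction of scalars of $B_{M'}$ to $M$. Let $Y$ be the product of $B$ and its quadratic twist by $M'/M$. Both are forms of $B\times B$, twisted by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,-y)$ respectively. If $\cL$ is the given symmetric line bundle, both involutions preserve the class of $\cL\boxtimes\cL$. So $X$ and $Y$ have principal polarizations coming from divisors over $M$. By a theorem of Tate \cite{Ta} (see also \cite{PS}), the Cassels--Tate pairings on $\Sha(X)$ and $\Sha(Y)$ are alternating. They are non-degenerate modulo divisible subgroups, so
\begin{equation}
\label{corank}
r_2(B/M')=r_2(X/M)\equiv\dim\Sel_2(X)-\dim X(M)[2]\pmod 2.
\end{equation}

The formula $(x,y)\mapsto(x+y,x-y)$ defines isogenies $\phi\colon X\to Y$ and $\phi'\colon Y\to X$ over $M$. They are dual to each other, and their composition in either order is $2$. From $0\to X[\phi]\to X[2]\to Y[\phi']\to 0$ we obtain the usual exact sequence
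\begin{multline*}
0\to X(M)[\phi]\to X(M)[2]\to Y(M)[\phi']\\
\to\Sel_\phi(X)\to\Sel_2(X)\to\Sel_{\phi'}(Y)\to Q\to 0,
\end{multline*}
where $Q=\Sha(Y)[\phi']/\phi(\Sha(X)[2])$. By functoriality of the Cassels--Tate pairing, the annihilator of $\Sha(Y)[\phi']$ in $\Sha(Y)$ is $\phi(\Sha(X))$ \cite[I, \S6]{Mi}. Its intersection with $\Sha(Y)[\phi']$ is $\phi(\Sha(X)[2])$. Thus $Q$ carries a non-degenerate alternating form and has even dimension.

It follows that (\ref{corank}) has the same parity as the exponent of $2$ in
\begin{equation}
\label{Wiles}
\frac{|\Sel_{\phi'}(Y)|}{|\Sel_\phi(X)|}\cdot\frac{|X(M)[\phi]|}{|Y(M)[\phi']|}
=\prod_v\frac{|\coker\phi'_v|}{|\ker\phi'_v|}.
\end{equation}
Here $\phi'_v$ is the map on $M_v$-points. The equality is the Greenberg--Wiles formula \cite[8.7.9]{NSW}, which applies because the local Kummer images for dual isogenies are exact annihilators of each other.

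Fix $v$, put $P=X(M_v)=B(M'\otimes_M M_v)$, and let $P^{\pm}$ be the subgroup on which the generator of $\Gal(M'/M)$ acts by $\pm1$. Then $\phi'_v$ is the addition map $P^+\times P^-\to P$. Its kernel is isomorphic to $P^+[2]$, and the norm identifies its cokernel with $\Nm\, P/2P^+$. As $P^+=B(M_v)$, the factor at $v$ in (\ref{Wiles}) is
$$2^{-h_v}\,\frac{|B(M_v)/2B(M_v)|}{|B(M_v)[2]|}=2^{-h_v}\,|2|_v^{-g},$$
where $|\cdot|_v$ is the normalized absolute value. The product formula completes the proof.
\end{proof}

\begin{thm}
\label{Parity}
Suppose that $A$ satisfies {\rm(R)} or {\rm(T)}. Then there are a finite extension $M'/F$ and a symmetrically polarized abelian variety $B$ over $M'$, isogenous to an abelian subvariety of $A_{M'}$, such that $r_2(B/M')$ is odd. In case {\rm(T)}, we can choose $M'$ to contain any given finite extension of $F$.
\end{thm}

\begin{proof}
Assume (R). Apply Lemma~\ref{real-closed} to the subvariety of odd dimension, over a real closure of its field of definition. The resulting data descend to a number field inside this real closure. We obtain a finite extension $M/F$ with a real place $v_0$, and a symmetrically polarized $B/M$ of odd dimension $g$, isogenous to a subvariety of $A_M$.

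Let $S$ be a finite set of places of $M$ which contains the places above $2$ and $\infty$ and the places of bad reduction, and for which $\cO_S$ is principal. Let $E$ be generated over $M$ by $B[2]$ and the square roots of the elements of $\cO_S^\times$. By the Chebotarev theorem, there is a place $v_1\notin S$ whose Frobenius class in $\Gal(E/M)$ is the class of complex conjugation at $v_0$. Then
$$\dim B(M_{v_1})[2]=\dim B(M_{v_0})[2],$$
and an $S$-unit is a square modulo $v_1$ if and only if it is positive at $v_0$.

The product of the sign at $v_0$ and the quadratic residue symbol at $v_1$ is therefore a character of (\ref{ideles}). Let $M'/M$ be the corresponding quadratic extension. The place $v_0$ does not split in it, all other places of $S$ split, and $v_1$ is the only ramified finite place. By Lemma~\ref{local-terms} and Proposition~\ref{Kramer},
$$r_2(B/M')\equiv h_{v_0}+h_{v_1}\equiv g\equiv 1\pmod 2.$$

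Now assume (T). Semistability and toric rank are preserved by isogeny and by base change. By Lemma~\ref{real-closed} with $R=\bar F$, we can find a finite extension $M/F$ containing the given field, and a symmetrically polarized $B/M$, isogenous to a subvariety of $A_M$, with semistable reduction of odd toric rank $t$ at a place $v_0$.

The component group $\Phi$ at $v_0$ is the cokernel of the monodromy map between two lattices of rank $t$, and base change multiplies this map by the ramification index \cite[Exp.~IX, \S\S10--11]{Gr}. After an extension with even ramification index above $v_0$, we therefore have $\dim\Phi/2\Phi=t$. After a further extension, Frobenius acts trivially on the two lattices, and $B[2]\subset B(M)$.

By weak approximation, choose a quadratic extension $M'/M$ in which $v_0$ is inert, and in which all other places above $2$, above $\infty$, or of bad reduction split. By Lemma~\ref{local-terms}, we have $h_{v_0}=t$, each ramified place has $h_v=2\dim B$, and all other $h_v$ vanish. So $r_2(B/M')$ is odd.
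\end{proof}

\section{The Rank Theorems}

For a finite extension $L/F$, put
$$V_p(A/L)=\Hom\bigl(\bbq_p/\bbz_p,\Sel_{p^\infty}(A/L)\bigr)\otimes_{\bbz_p}\bar\bbq_p .$$
This space has dimension $r_p(A/L)$. If $L'/L$ is Galois, restriction and corestriction preserve Selmer groups, and their two compositions are $[L':L]$ and the norm. Hence restriction identifies $V_p(A/L)$ with the invariants of $\Gal(L'/L)$ in $V_p(A/L')$.

The direct limit $V_p(A)$ of these spaces is a discrete representation of $G_F$. A vector fixed by a closed subgroup is fixed by an open subgroup containing it, so for every algebraic extension $K/F$,
\begin{equation}
\label{invariants}
V_p(A)^{G_K}=\bigcup_{L\subset K}V_p(A/L).
\end{equation}
If $B/M$ is isogenous to a subvariety of $A_M$, then by Poincar\'e reducibility $V_p(B)$ is a direct summand of $V_p(A)|_{G_M}$. If $(\mathrm{S}_p)$ holds, the Kummer map gives a $G_F$-equivariant isomorphism
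\begin{equation}
\label{Kummer}
A(\bar F)\otimes\bar\bbq_p\cong V_p(A).
\end{equation}

\begin{prop}
\label{quadratic}
Let $M/F$ be finite, and let $B/M$ be symmetrically polarized and isogenous to a subvariety of $A_M$. Suppose that $r_2(B/M)$ is odd. Then for every small closed subgroup $H\subset G_F$, the representation $V_2(A)|_H$ contains a direct sum of infinitely many copies of the permutation representation on $H/(H\cap G_M)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{characters} with $\ell=2$ and $E=M(B[2])$, taking $S$ to contain the places above $2$ and $\infty$ and the places of bad reduction. Let $\psi\in\Psi$ be non-trivial, and let $M_\psi/M$ be the quadratic extension it defines. By Lemma~\ref{local-terms}, $h_v$ is $2\dim B$ at the places ramified in $M_\psi$ and $0$ elsewhere. So $r_2(B/M_\psi)$ is even, by Proposition~\ref{Kramer}.

The multiplicity of $\psi$ in $V_2(B)$ is $r_2(B/M_\psi)-r_2(B/M)$. This is odd, and hence positive. Now apply Proposition~\ref{descent}.
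\end{proof}

For odd $p$ we use the following result of Mazur and Rubin. It combines Theorem~A, Lemma~5.1, Corollary~5.3 and Lemma~5.5(i) of \cite{MR}. These are written for elliptic curves; as stated in the introduction of that paper, they hold with the same proofs for abelian varieties with a polarization of degree prime to $p$.

\begin{thm}[Mazur--Rubin]
\label{Mazur-Rubin}
Let $p$ be an odd prime, and let $B$ be an abelian variety over a number field $M$ with a polarization of degree prime to $p$. Let $M'/M$ be a quadratic extension with non-trivial automorphism $c$. Let $\psi$ be a character of $G_{M'}$ of order $p$ with $\psi^c=\psi^{-1}$, and let $m_\psi$ be its multiplicity in $V_p(B)$. Then
$$m_\psi\equiv r_p(B/M')+\sum_w\delta_w\pmod 2,$$
where $w$ runs over the finite places of $M'$ and the local constants $\delta_w\in\bbz/2\bbz$ satisfy the following:
\begin{enumerate}
\item $\delta_{cw}=\delta_w$.
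\item $\delta_w=0$ if $\psi$ splits at $w$.
\item $\delta_w=0$ if $\psi$ is unramified at $w$ and $B$ has good reduction there.
\end{enumerate}
\end{thm}

We are ready to prove Theorem~\ref{Selmer}.

\begin{proof}
By (\ref{invariants}), we must show that $V_p(A)^{G_K}$ is infinite-dimensional. In case (1) this follows from Theorem~\ref{Parity} and Proposition~\ref{quadratic}.

In case (2), suppose first that $r_p(B/M')$ is even for every quadratic extension $M'/M$. Since $r_p(B/M)$ is odd, every non-trivial quadratic character of $G_M$ then has odd multiplicity in $V_p(B)$. We conclude by Lemma~\ref{characters} and Proposition~\ref{descent}, with $\ell=2$.

Otherwise, choose a quadratic extension $M'/M$ with $r_p(B/M')$ odd, and let $c$ be its non-trivial automorphism. Apply the second part of Lemma~\ref{characters} to $M'$, with $\ell=p$ and with $S$ containing the places of bad reduction. Let $\psi\in\Psi$ be non-trivial. In Theorem~\ref{Mazur-Rubin}, only the places where $\psi$ ramifies can contribute to $\sum\delta_w$. By the construction in Lemma~\ref{characters}, these come in pairs $\{w,cw\}$ with $w\neq cw$, so their contributions cancel. Thus $m_\psi$ is odd, and Proposition~\ref{descent} applies to $M'$ and $\Psi$.
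\end{proof}

Next we deduce Theorems~\ref{Rank} and~\ref{Local}.

\begin{proof}
Let $K_0=K\cap\bar F$. Restriction maps $G_K$ onto $G_{K_0}$, so $K_0$ is small. We may therefore assume that $K$ is algebraic over $F$. Under $(\mathrm{S}_p)$, the number $r_p(A/L)$ is the rank of $A(L)$. Hence Theorem~\ref{Local} follows from Theorem~\ref{Selmer}(1).

For Theorem~\ref{Rank}, let $B\subset A_M$ have odd rank, and fix a polarization of $B$. Choose an odd prime $p$, not dividing its degree, for which $(\mathrm{S}_p)$ holds. As $B$ is an isogeny factor of $A_M$, the group $\Sha(B/M)[p^\infty]$ is finite. So $r_p(B/M)$ is odd, and Theorem~\ref{Selmer}(2) applies.
\end{proof}

We end this section with the proof of Proposition~\ref{Pencil}.

\begin{proof}
Condition (T) is unaffected by finite extension of $F$, so we may assume that the three nodal fibers lie over $0$, $1$ and $\infty$. For a large enough finite set $S$, the family extends to a flat projective family over $\bbp^1_{\cO_S}$ whose fibers along the sections $0$, $1$ and $\infty$ are all geometrically integral, with one node as their only singularity.

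By the theorem of Siegel and Mahler, there are only finitely many $t\in F$ for which $t$ and $1-t$ are both $S$-units. Any other $t$ is congruent to $0$, $1$ or $\infty$ modulo some $v\notin S$. If $\cC_t$ is smooth, it then has a semistable model at $v$ whose special fiber is integral with one node. Its Jacobian has semistable reduction of toric rank $1$ at $v$ \cite[\S\S7.4, 9.2, 9.4]{BLR}.
\end{proof}

\section{Spectra of Small Subgroups}

It remains to prove Theorem~\ref{Spectrum}. The point is that under (T), the field in Theorem~\ref{Parity} can be taken as large as we like. We begin with the unconditional statement.

\begin{prop}
\label{all-reps}
Suppose that $A$ satisfies {\rm(T)}, and let $H\subset G_F$ be a small closed subgroup. Every irreducible $\bar\bbq_2$-representation $W$ of $H$ with open kernel has infinite multiplicity in $V_2(A)$.
\end{prop}

\begin{proof}
Choose a finite extension $L/F$ such that $H\cap G_L$ acts trivially on $W$. Let $M'\supset L$ and $B$ be as in Theorem~\ref{Parity}. Then $H\cap G_{M'}$ acts trivially on $W$. By Frobenius reciprocity, $W$ occurs in the permutation representation on $H/(H\cap G_{M'})$. By Proposition~\ref{quadratic}, $V_2(A)$ contains a direct sum of infinitely many copies of this representation.
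\end{proof}

Now assume $(\mathrm{S}_2)$, and fix an isomorphism $\bar\bbq_2\cong\bbc$. By (\ref{Kummer}) and Proposition~\ref{all-reps}, every irreducible representation of $H$ with open kernel has infinite multiplicity in $A(\bar F)\otimes\bbc$. The multiplicities are countable because $A(\bar F)$ is countable. This proves Theorem~\ref{Spectrum}.

\end{document}
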